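\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ein}{\mathbf{Ein}^{n-1,1}}
\newcommand{\Min}{\mathbf{Min}^{n-1,1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\PO}{\operatorname{PO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Heis}{\operatorname{Heis}}

\begin{document}

\title[Unipotent holonomy in conformal Lorentzian geometry]{A short proof of the
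classification of closed conformally flat Lorentzian manifolds with unipotent holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A semi-Riemannian manifold is \emph{conformally flat} if, near each point, some positive
multiple of its metric is flat. In dimension at least three, Liouville's theorem turns such a
manifold $M$ into a $(G,\X)$-manifold. There is then a local diffeomorphism
$\delta:\tM\to\X$, the \emph{developing map}, equivariant for a \emph{holonomy representation}
$\rho:\pi_1(M)\to G$. The structure is \emph{Kleinian} if $\delta$ identifies $M$ with the
quotient of an open subset of $\X$ by $\Gamma=\rho(\pi_1(M))$, and \emph{complete} if this
subset is $\X$. In Riemannian signature, small holonomy leaves few possibilities.

\begin{theorem}[{Goldman \cite[Thm A]{goldman}}]
A closed conformally flat Riemannian manifold of dimension $n\geq 3$ whose holonomy is virtually
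nilpotent has a finite cover which is a sphere, a flat torus, or a Hopf manifold
$\BS^{n-1}\times\BS^1$.
\end{theorem}

R.~Lee and K.~Melnick \cite{lm} obtained a Lorentzian counterpart for unipotent holonomy,
extending the three-dimensional result of \cite{lee}. The purpose of this article is to give a
short, self-contained proof of their theorem.

The Lorentzian model $\X$ is the universal cover of the Einstein universe $\Ein$, whose
conformal group is $\PO(n,2)$ (see \cite{primer}). The deck group of $\X\to\Ein$ is infinite
cyclic, with generator $\alpha$. We write $\bar\delta$ for the projection of $\delta$ to $\Ein$.
The holonomy is \emph{unipotent} if its projection to $\PO(n,2)$ lies in a maximal unipotent
subgroup $\U$. This subgroup preserves a point, a photon, and a lightcone,
$$p_0\in\bar\Delta\subset L(p_0)\subset\Ein .$$
Their preimages in $\X$ will be denoted by $\{\tp_j\}_{j\in\BZ}\subset\Delta\subset L$. The
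components of $\X\setminus L$ are copies of Minkowski space $\Min$, called \emph{Minkowski
patches}. The action of $\U$ lifts to $\X$, and $\Gamma<\langle\alpha\rangle\times\U$.

\begin{theorem}[{Lee--Melnick \cite[Thm 1.2]{lm}}]\label{thm.main}
Let $M$ be a closed, connected, conformally flat Lorentzian manifold of dimension $n\geq 3$
whose holonomy is unipotent. Then $\delta$ is a diffeomorphism onto an open set
$\Omega\subset\X$, so that $M\cong\Gamma\backslash\Omega$ is Kleinian. Moreover:
\begin{enumerate}
\item If the image of $\bar\delta$ contains $p_0$, then $\Omega=\X$ and
$\Gamma=\langle\alpha^ig\rangle$, with $i\neq0$ and $g\in\U$. A finite cover of $M$ is
diffeomorphic to $\BS^{n-1}\times\BS^1$.

\item If it meets $\bar\Delta$ but omits $p_0$, then $\Omega$ is bounded, and consists of two
adjacent Minkowski patches and the component of $L\setminus\{\tp_j\}_{j\in\BZ}$ between them.
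The group $\Gamma$ is generated by an element of $\U$ acting nontrivially on $\bar\Delta$. A
finite cover of $M$ is diffeomorphic to $\BS^{n-1}\times\BS^1$.

\item If it meets $L(p_0)$ but not $\bar\Delta$, then $n=2k+2$ and $\Omega=\X\setminus\Delta$.
The group $\Gamma$ is nilpotent and has a normal subgroup, with quotient $\BZ$, which is a
discrete Heisenberg group of rank $2k+1$. The manifold $M$ is a nilmanifold of degree $2$. It
fibers over $\BS^1$, with Heisenberg nilmanifolds as fibers and unipotent monodromy.

\item If it does not meet $L(p_0)$, then $M$ is a complete
$(\OO(n-1,1)\ltimes\BR^n,\Min)$-manifold, and a nilmanifold of degree at most $3$.
\end{enumerate}
\end{theorem}

In (3), a \emph{Heisenberg group} is a simply connected nilpotent Lie group with
one-dimensional commutator subgroup, and a \emph{discrete Heisenberg group of rank $d$} is a
lattice in such a group of dimension $d$. The commutator form is allowed to be degenerate, as it
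is for the Heisenberg examples of \cite[\S5]{lm}. This convention is necessary: with
nondegeneracy required, (3) would be false for $n=6$ (Remark~\ref{rem.degenerate}).

The proof in \cite{lm} establishes injectivity of $\delta$ separately in each case, extending it
in stages across photons, lightcones, and Minkowski patches. Here we begin by lifting the action
of the entire group $\U$ to $\tM$. Injectivity then follows in a few lines, for all cases at
once, and $\Omega$ is a union of $\U$-orbits. These have dimension $0$, $1$, $n-1$, or $n$. The
algebraic hull of $\Gamma\cap\U$ acts simply transitively on every orbit which is closed in
$\Omega$, and the four cases are the four possible dimensions of this hull.

This approach dispenses with the foliated completeness criterion of \cite{lm}, the study of
limits under the central flow of $\U$, the classification of projective circles, and the
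separate treatment of $n=3$. It also avoids the theorems of Carri\`ere \cite{carriere} and
Grunewald--Margulis \cite{gm}, on which case (4) rests in \cite{lm}. Apart from elementary
topology, we use only the integration theorem of Palais and Malcev's theory of lattices.

The common part of the argument is in Section~\ref{sec.prelim}. Sections~\ref{sec.1} to
\ref{sec.4} treat cases (1) to (4) in order. The existence results and the results on essential
flows in \cite{lm} are not part of Theorem~\ref{thm.main} and are not revisited.

\subsection{Relation to earlier work}
No novelty is claimed for the lifting principle, Proposition~\ref{prop.lift}. Its mechanism goes
back to Fried, Goldman, and Hirsch \cite[Thm 6.8]{fgh}, who also inspired the criterion of
\cite{lm}. Lifting a nilpotent action to the universal cover and studying its orbits is the
method of Benoist \cite{benoist} for projective manifolds with nilpotent holonomy. The
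contribution here is to apply it to $\U$ and to draw the classification from it.

Algebraic hulls are used as in \cite{fg} and \cite[\S5]{lm}. The dimension count in case (3) and
the endomorphism without real eigenvalues come from \cite[\S5]{lm}. The nonproperness argument
in Proposition~\ref{prop.hull3} is a variant of the one given there for $n=3$.

\section{Preliminaries and injectivity of the developing map}\label{sec.prelim}

\subsection{The Einstein space and its universal cover in coordinates}

Let $E=\BR^{n-2}$ with its Euclidean inner product. Write vectors of $\BR^{n,2}$ as
$x=(x_0,x_1,y,x_n,x_{n+1})$ with $y\in E$. Then $\Ein$ is the space of null lines of
$$q(x)=2x_0x_{n+1}+2x_1x_n+|y|^2 .$$
We take $p_0=[1:0:\cdots:0]$, $\bar\Delta=\{x_n=x_{n+1}=0\}$, and $L(p_0)=\{x_{n+1}=0\}$.

The universal cover is $\X=\BS^{n-1}\times\BR$. A point $(\xi,t)$, with
$\xi=(\xi_1,\xi_2,\xi')\in\BR\times\BR\times E$, lies over the null vector
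\begin{equation}\label{eq.cover}
x=(\xi_1+\cos t,\ \xi_2-\sin t,\ \sqrt2\,\xi',\ \xi_2+\sin t,\ \xi_1-\cos t).
\end{equation}
We have $\alpha(\xi,t)=(-\xi,t+\pi)$, and $\X/\langle\alpha^2\rangle$ is the space of null rays.

By \eqref{eq.cover}, $\Delta$ is the curve $\xi=(\cos t,-\sin t,0)$, and $\tp_j$ is its point
with $t=j\pi$. The set $L=\{\xi_1=\cos t\}$ is the union of the graphs $C_j$ of the functions
$$f_j(\xi)=j\pi+\arccos\bigl((-1)^j\xi_1\bigr)\in[j\pi,(j+1)\pi].$$
The spheres $C_{j-1}$ and $C_j$ meet only at $\tp_j$. Thus $\X$ is partitioned into the points
$\tp_j$ and the sets
$$\Delta_j=\Delta\cap\{j\pi<t<(j+1)\pi\},\qquad S_j=C_j\setminus\Delta,\qquad
P_j=\{f_j<t<f_{j+1}\}.$$
We call these the \emph{cells}. The $P_j$ are the Minkowski patches. The map $\alpha$ raises
each index by one, and
\begin{equation}\label{eq.closure}
\overline{\Delta_j}=\Delta_j\cup\{\tp_j,\tp_{j+1}\},\qquad \overline{S_j}=C_j,\qquad
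\overline{P_j}=P_j\cup C_j\cup C_{j+1}.
\end{equation}

On $\X\setminus\Delta$ we use other coordinates. There the vector
$(x_n,x_{n+1})=(\xi_2,\xi_1)+(\sin t,-\cos t)$ is nonzero. Since $|(\xi_2,\xi_1)|\leq1$, it has
a polar angle $\theta$ in the interval $(t-\pi,t)$. Rescale $x$ so that
$(x_n,x_{n+1})=(\cos\theta,\sin\theta)$, and put $s=x_1\sin\theta-x_0\cos\theta$. The equation
$q=0$ reads $x_0\sin\theta+x_1\cos\theta=-|y|^2/2$, so $(\theta \bmod 2\pi,y,s)$ parametrizes
the null rays with $(x_n,x_{n+1})\neq0$. As $\alpha^2$ adds $2\pi$ to $\theta$, we obtain a
diffeomorphism
$$(\theta,y,s):\X\setminus\Delta\longrightarrow\BR\times E\times\BR .$$
In these coordinates $S_j=\{\theta=j\pi\}$ and $P_j=\{j\pi<\theta<(j+1)\pi\}$. Put
$\sigma(\theta)=(\theta,0,0)$; then $\alpha\sigma(\theta)=\sigma(\theta+\pi)$.

\subsection{The maximal unipotent subgroup and its orbits}

The Lie algebra $\fu$ of $\U$ consists of the linear vector fields $Y(b,u,\ell,c)$, with
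$b,c\in\BR$ and $u,\ell\in E$, given by
\begin{equation}\label{eq.field}
\begin{gathered}
\dot x_0=-bx_1-\langle u,y\rangle-cx_n,\qquad \dot x_1=\langle\ell,y\rangle+cx_{n+1},\\
\dot y=x_{n+1}u-x_n\ell,\qquad \dot x_n=bx_{n+1},\qquad \dot x_{n+1}=0 .
\end{gathered}
\end{equation}
Their matrix commutator is
\begin{equation}\label{eq.bracket}
[Y(b,u,\ell,c),Y(b',u',\ell',c')]
=Y\bigl(0,\ b\ell'-b'\ell,\ 0,\ \langle\ell,u'\rangle-\langle\ell',u\rangle\bigr).
\end{equation}
Hence $\fu$ is nilpotent of degree $3$, with central series
$$\fu_0=0,\qquad \fu_1=\fz=\{Y(0,0,0,c)\},\qquad \fu_2=\{Y(0,u,0,c)\},\qquad \fu_3=\fu .$$
Let $Z=\exp\fz$ and $H=\exp\{b=0\}$. The group $H$ is nilpotent of degree $2$. Its Lie algebra
acts on $\X\setminus\Delta$ by
\begin{equation}\label{eq.H}
\dot\theta=0,\qquad \dot y=u\sin\theta-\ell\cos\theta,\qquad
\dot s=c+\langle u\cos\theta+\ell\sin\theta,\,y\rangle .
\end{equation}
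In particular $Z$ acts by translating $s$. Define $\kappa:\X\setminus\Delta\to H$ by
$$\kappa(\theta,y,s)=\exp Y(0,\ y\sin\theta,\ -y\cos\theta,\ s).$$
By \eqref{eq.H},
\begin{equation}\label{eq.kappa}
z=\kappa(z)\,\sigma(\theta(z))\qquad\text{for all }z\in\X\setminus\Delta .
\end{equation}

The connected group $\U$ preserves each cell, and it is transitive on each. On
$\Delta_j\cong\BR$, with coordinate $x_0/x_1$, it acts by translations. On $S_j$, transitivity
follows from \eqref{eq.kappa}. On $P_j$, normalize $x_{n+1}=1$ and use the coordinates
$(x_1,y,x_n)$. Then $\U$ acts by affine isometries of the Minkowski metric
$2\,dx_1dx_n+|dy|^2$, and contains all translations. So the $\U$-orbits are exactly the cells,
and each is diffeomorphic to a Euclidean space.

\subsection{Lifting the unipotent action}

From now on, $M$ is as in Theorem~\ref{thm.main}. We use the theorem of Palais
\cite[Ch.~IV]{palais}: an action of a finite-dimensional Lie algebra by complete vector fields
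integrates to an action of the corresponding simply connected group.

\begin{proposition}\label{prop.lift}
There is an action of $\U$ on $\tM$ for which $\delta$ is equivariant.
\end{proposition}

\begin{proof}
For $Y\in\fu$, let $\hat Y$ be the pullback by $\delta$ of the corresponding vector field on
$\X$. We show by induction on $m$ that $\U_m=\exp\fu_m$ acts on $\tM$ with $\delta$ equivariant.
The case $m=0$ is trivial. Assume the claim for $m-1$. By the theorem of Palais, it suffices to
prove that $\hat Y$ is complete for each $Y\in\fu_m$.

Choose a compactly supported smooth function $\chi$ on $\tM$ whose translates under $\pi_1(M)$
sum to $1$. Letting $\Ad\alpha$ be trivial, set
$$F(p)=\sum_{\gamma\in\pi_1(M)}\chi(\gamma^{-1}p)\,\Ad(\rho(\gamma))\,Y .$$
Then $F(p)\in Y+\fu_{m-1}$ and $F(\gamma p)=\Ad(\rho(\gamma))F(p)$. The vector field
$p\mapsto\widehat{F(p)}(p)$ therefore descends to the closed manifold $M$, so it is complete.

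Let $p(r)$, $r\in\BR$, be its trajectory from a given point $p$. Let $a(r)\in\U$ solve the
linear equation $a'(r)=F(p(r))\,a(r)$ with $a(0)=1$. Then $\delta(p(r))=a(r)\delta(p)$, since
both sides solve the same initial value problem on $\X$. Because $F\equiv Y$ modulo the ideal
$\fu_{m-1}$, the element $e(r)=\exp(rY)\,a(r)^{-1}$ belongs to $\U_{m-1}$. By the induction
hypothesis the curve $e(r)p(r)$ is defined for all $r$, and
$$\delta\bigl(e(r)p(r)\bigr)=e(r)a(r)\delta(p)=\exp(rY)\,\delta(p).$$
It is thus an integral curve of $\hat Y$ through $p$, defined on all of $\BR$.
\end{proof}

\begin{proposition}\label{prop.inj}
The developing map is injective, and its image $\Omega$ is $\U$-invariant.
\end{proposition}

\begin{proof}
Invariance follows from Proposition~\ref{prop.lift}. The set $W=\tM\setminus\delta^{-1}(\Delta)$
is connected, because $\delta^{-1}(\Delta)$ is a closed submanifold of codimension $n-1\geq2$.
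By \eqref{eq.kappa}, the map
$$\varpi(p)=\kappa(\delta(p))^{-1}p$$
is a continuous retraction of $W$ onto the one-dimensional submanifold
$T=\delta^{-1}(\sigma(\BR))$. So $T$ is connected, and the local diffeomorphism
$\theta\circ\delta:T\to\BR$ is injective. If $p,p'\in W$ have the same image $z$, then
$\varpi(p)$ and $\varpi(p')$ both develop to $\sigma(\theta(z))$. They are therefore equal, and
applying $\kappa(z)$ gives $p=p'$.

Now suppose that two distinct points of $\tM$ have the same image. They have disjoint
neighborhoods with the same open image. This image is not contained in $\Delta$, which
contradicts injectivity on $W$.
\end{proof}

Consequently $\Gamma\cong\pi_1(M)$ acts freely and properly discontinuously on $\Omega$, with
quotient $M$. Being open and $\U$-invariant, $\Omega$ contains every cell whose closure it
meets.

\subsection{The hull of the holonomy}

The group $\Gamma_0=\Gamma\cap\U$ is discrete. It is the stabilizer in $\Gamma$ of each cell,
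and $\Gamma/\Gamma_0$ embeds in $\langle\alpha\rangle$. By Malcev's theorem
\cite[Ch.~II]{raghunathan}, a discrete subgroup of a simply connected nilpotent Lie group is a
cocompact lattice in a unique closed connected subgroup, its \emph{hull}. Let $N<\U$ be the hull
of $\Gamma_0$, with Lie algebra $\fn$. It is contractible and has no nontrivial compact
subgroup.

\begin{lemma}\label{lem.hull}
\leavevmode
\begin{enumerate}
\item[(a)] The group $N$ acts properly and freely on $\Omega$.
\item[(b)] Let $V\subset\Omega$ be a $\Gamma$-invariant submanifold, closed in $\Omega$. Each
component of $V$ has compact quotient by its stabilizer in $\Gamma$.
\item[(c)] If $\Gamma_0$ acts cocompactly on a contractible, $N$-invariant submanifold
$O\subset\Omega$, then $N$ is simply transitive on $O$. This applies to every cell
$O\subset\Omega$ which is closed in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
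(a) The group $N$ preserves $\Omega$ by Proposition~\ref{prop.inj}. It acts properly because its
cocompact subgroup $\Gamma_0$ does. Its stabilizers are then compact, hence trivial.

(b) The quotient in question is a component of the compact submanifold
$\Gamma\backslash V\subset M$.

(c) The closed aspherical manifolds $\Gamma_0\backslash O$ and $\Gamma_0\backslash N$ have the
same fundamental group. They therefore have the same mod $2$ homology, and so the same
dimension. By (a), all $N$-orbits in $O$ are open, so there is only one. If $O$ is a cell closed
in $\Omega$, its $\Gamma$-translates are disjoint and form a locally finite family, so (b)
applies to $V=\Gamma O$.
\end{proof}

\subsection{Cyclic quotients of a cylinder}

The following lemma gives the topology in the first two cases.

\begin{lemma}\label{lem.cyl}
Let $\gamma$ be a diffeomorphism of $\BS^{n-1}\times\BR$ generating a free, properly
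discontinuous action of $\BZ$. If some nontrivial power of $\gamma$ is smoothly isotopic to the
identity, then the quotient is finitely covered by $\BS^{n-1}\times\BS^1$.
\end{lemma}

\begin{proof}
Let $K=\BS^{n-1}\times[-1,1]$. Choose a power $\beta$ of $\gamma$, isotopic to the identity,
with $\beta K\cap K=\emptyset$. Reversing the $\BR$-factor if necessary, we may assume that
$\beta K$ lies above $K$. Cutting off the time-dependent vector field of the isotopy gives a
compactly supported diffeomorphism $\phi$ equal to $\beta$ on $K$.

Take $R>1$ such that $\phi$ is the identity near $\BS^{n-1}\times\{-R\}$. Take a diffeomorphism
$\psi$ of $\BR$ with $\psi(t)=t+R$ near $-R$ and $\psi(t)=t$ for $t\geq1$. For small $|t|$, the
diffeomorphism $\Phi=(\mathrm{id}\times\psi)\circ\phi$ satisfies
$$\Phi(\xi,t-R)=(\xi,t),\qquad \Phi(\xi,t)=\beta(\xi,t).$$
Its restriction to $\BS^{n-1}\times[-R,0]$ thus induces a local diffeomorphism from
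$\BS^{n-1}\times(\BR/R\BZ)$ to the quotient by $\langle\gamma\rangle$. The source is compact and
the target is connected, so this is a finite covering.
\end{proof}

\section{The point $p_0$ lies in the developing image}\label{sec.1}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
Suppose that $\tp_j\in\Omega$. The group $\Gamma_0$ fixes this point, so it is trivial, and
$\Gamma$ embeds in $\langle\alpha\rangle$. The component $J$ of $\Omega\cap\Delta$ through
$\tp_j$ is an open interval. By Lemma~\ref{lem.hull}(b), it is preserved by a nontrivial element
of $\Gamma$. Hence $\Gamma=\langle\alpha^ig\rangle$ with $i\neq0$ and $g\in\U$, and $J$ is
unbounded in both directions. So $\Delta\subset\Omega$. By \eqref{eq.closure}, the closure of
every cell meets $\Delta$, and therefore $\Omega=\X$.

The square $\alpha^{2i}g^2$ of the generator is isotopic to the identity, since $\alpha^{2i}$ is
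a translation in $t$ and $\U$ is connected. Lemma~\ref{lem.cyl} completes the proof.
\end{proof}

\section{The developing image meets the photon but omits $p_0$}\label{sec.2}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
After composing $\delta$ with a power of $\alpha$, we may assume that $\Delta_0\subset\Omega$.
No $\tp_j$ is in $\Omega$, so $\Delta_0$ is closed in $\Omega$. By Lemma~\ref{lem.hull}(c),
$\dim N=1$ and $\Gamma_0=\langle g\rangle$, where $g$ translates $\Delta_0$ nontrivially. We
choose the generator $g$ which increases $t$ on $\Delta_0$, and hence on every $\Delta_j$. By
\eqref{eq.closure}, $\Omega$ contains
$$D=P_{-1}\cup\Delta_0\cup S_0\cup P_0=\{f_{-1}<t<f_1\}.$$

Suppose that $\Omega\neq D$. Being connected, $\Omega$ meets $\partial D=C_{-1}\cup C_1$, so it
contains $S_j$ for $j=1$ or $j=-1$. Since $\dim S_j=n-1>\dim N$, Lemma~\ref{lem.hull}(c) shows
that $S_j$ is not closed in $\Omega$. Hence $\Delta_j\subset\Omega$. Shifting indices if
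$j=-1$, we may assume that $\Omega$ contains $\Delta_0$ and $\Delta_1$. It then contains
$$D\cup\alpha D=\{f_{-1}<t<f_2\}\setminus\{\tp_1\}.$$

Let $B$ be a small closed ball centered at $\tp_1$. The sphere $\partial B$ lies in $\Omega$ and
contains points $z_0\in\Delta_0$ and $z_1\in\Delta_1$. As $m\to+\infty$, we have
$g^mz_0\to\tp_1$ and $g^mz_1\to\tp_2\notin B$. For all large $m$, the connected set
$g^m(\partial B)$ thus has points inside and outside $B$, so it meets $\partial B$. This
contradicts proper discontinuity.

Therefore $\Omega=D$. As $D$ is bounded, $\Gamma=\Gamma_0=\langle g\rangle$. The set $D$
contains the sphere $t=\pi/2$ and meets each line $\{\xi\}\times\BR$ in an interval. The flow of
a complete positive multiple of $\partial_t$ on $D$ therefore identifies $D$ with
$\BS^{n-1}\times\BR$. The connected group $\U$ preserves $D$, so $g$ is isotopic to the identity
of $D$, and Lemma~\ref{lem.cyl} applies.
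\end{proof}

\section{The developing image meets the lightcone but omits the photon}\label{sec.3}

In this section $\Omega\cap\Delta=\emptyset$, and we may assume that $S_0\subset\Omega$. This
cell is closed in $\Omega$. By Lemma~\ref{lem.hull}(c), $N$ is simply transitive on $S_0$, and
$\dim N=n-1$.

\subsection{The developing image and the hull}

\begin{proposition}\label{prop.image3}
We have $\Gamma/\Gamma_0\cong\BZ$ and $\Omega=\X\setminus\Delta$.
\end{proposition}

\begin{proof}
By \eqref{eq.kappa}, $\Omega=\theta^{-1}(I)$ for an open interval $I$, so $\Omega$ is
contractible. If $\Gamma=\Gamma_0$, then Lemma~\ref{lem.hull}(c) with $O=\Omega$ gives
$\dim N=n$, which is false. So $\Gamma$ contains an element $\alpha^ig$ with $i\neq0$. Then
$S_{mi}\subset\Omega$ for all $m\in\BZ$, and $I=\BR$.
\end{proof}

\begin{proposition}\label{prop.hull3}
There is an endomorphism $A$ of $E$ with no real eigenvalue such that
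\begin{equation}\label{eq.n}
\fn=\{Y(0,A\ell,\ell,c):\ell\in E,\ c\in\BR\}.
\end{equation}
In particular $n=2k+2$, and $N$ is a Heisenberg group of dimension $2k+1$ contained in $H$.
\end{proposition}

\begin{proof}
On $S_0$ we have $(x_n,x_{n+1})=(1,0)$, and \eqref{eq.field} gives $\dot y=-\ell$. Since $N$ is
transitive on $S_0$, the map $\ell:\fn\to E$ is onto. Its kernel is a line, which is an ideal by
\eqref{eq.bracket}, and is therefore central in the nilpotent algebra $\fn$. If $Y(b,u,0,c)$
spans it, then \eqref{eq.bracket} gives $b\ell'=0$ and $\langle\ell',u\rangle=0$ for all
$\ell'\in E$. So the kernel is $\fz$, and $Z<N$.

Next we show that $b$ vanishes on $\fn$. If not, then $\fn$ contains an element
$Y=Y(2,u,\ell,c)$. For $r>0$, let $z_r\in P_0$ be the point of the curve $\sigma$ with
$\cot\theta=-r$. It is represented by a vector with $(y,x_n,x_{n+1})=(0,-r,1)$. Integrating
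\eqref{eq.field}, we find that $\exp(rY)z_r\in P_0$ is represented by a vector with
$(y,x_n,x_{n+1})=(ru,r,1)$. Its normalized $y$-coordinate is $ru/\sqrt{1+r^2}$. For a suitable
$\zeta_r\in Z$, both $z_r$ and $\zeta_r\exp(rY)z_r$ therefore lie in the compact set
$$\{0\leq\theta\leq\pi,\ |y|\leq|u|,\ s=0\}\subset\X\setminus\Delta=\Omega .$$
But $\zeta_r\exp(rY)$ leaves every compact subset of $N$ as $r\to\infty$. This contradicts
Lemma~\ref{lem.hull}(a).

Thus $\fn$ has the form \eqref{eq.n} for some linear map $A$. Suppose that $A\ell=\lambda\ell$
with $\lambda\in\BR$ and $\ell\neq0$. By \eqref{eq.H}, the field $Y(0,A\ell,\ell,0)$ vanishes at
$\sigma(\theta)$ when $\cot\theta=\lambda$, contradicting freeness. So $A$ has no real
eigenvalue. It follows that $\dim E$ is even and that $A$ is not symmetric. By
\eqref{eq.bracket}, the commutator form of $\fn$ is $\langle\ell,(A-A^{\mathsf T})\ell'\rangle$,
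so $[\fn,\fn]=\fz$.
\end{proof}

\subsection{The nilmanifold structure}

\begin{proof}[Proof of Theorem~\ref{thm.main}(3)]
By Proposition~\ref{prop.hull3}, $\Gamma_0$ is a discrete Heisenberg group of rank $2k+1$. Let
$\alpha^ig$ generate $\Gamma$ modulo $\Gamma_0$, and write $g=\exp Y$ with $Y=Y(b,u,\ell,c)$.
The element $g$ normalizes $\Gamma_0$, hence its hull $N$. As $\operatorname{ad}Y=\log\Ad g$ is
a polynomial in $\Ad g$, we get $[Y,\fn]\subset\fn\cap\{\ell=0\}=\fz$. By \eqref{eq.bracket},
$b\ell'=0$ for all $\ell'\in E$, so $g\in H$.

Identify $\alpha$ with $1\in\BR$. Then $\Gamma$ is a subgroup of
$$\hat N=\{(ir,\ a\exp(rY)):r\in\BR,\ a\in N\}<\BR\times H,$$
a simply connected nilpotent Lie group of degree $2$. Consider the map
$$\hat N\to\Omega,\qquad (v,h)\mapsto h\,\sigma(\pi v).$$
It is $\Gamma$-equivariant because $\alpha\sigma(\theta)=\sigma(\theta+\pi)$. The curve
$r\mapsto\exp(rY)\sigma(\pi ir)$ crosses each fiber of $\theta$ once, transversally. The group
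$N$ acts freely on each of these connected $(n-1)$-dimensional fibers, hence simply
transitively. So the map is a diffeomorphism, and $M\cong\Gamma\backslash\hat N$.

The coordinate $r$ modulo $1$ fibers $M$ over $\BS^1$ with fiber $\Gamma_0\backslash N$. The
monodromy is conjugation by $g$, which is unipotent.
\end{proof}

\begin{remark}\label{rem.degenerate}
For $n=4$ the commutator form on $N/Z\cong\BR^2$ is nonzero, hence nondegenerate. For $n=6$ it
can be degenerate. Let $J$ be the rotation of $\BR^2$ by $\pi/2$, and define
$A(v,w)=(Jv+w,v)$ on $E=\BR^2\oplus\BR^2$. A real eigenvalue $\lambda$ would give
$\lambda Jw=(\lambda^2-1)w$ with $w\neq0$, which is impossible. The map $A-A^{\mathsf T}$ has
rank $2$, so \eqref{eq.n} defines a group $N\cong\Heis_3\times\BR^2$. Here $\Heis_d$ is the
standard Heisenberg group of dimension $d$.

Since $A\sin\theta-\cos\theta$ is invertible for all $\theta$, formula \eqref{eq.H} shows that
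$N$ is simply transitive on each fiber of $\theta$. For any lattice $\Gamma_0<N$, the group
$\Gamma=\langle\alpha\rangle\times\Gamma_0$ therefore acts freely, properly discontinuously, and
cocompactly on $\X\setminus\Delta$. It is a lattice in $\Heis_3\times\BR^3$, which has no Lie
subgroup isomorphic to $\Heis_5$. Isomorphic discrete groups have isomorphic hulls
\cite[Ch.~II]{raghunathan}, so no subgroup of $\Gamma$ is isomorphic to a lattice of $\Heis_5$.
\end{remark}

\section{End of the classification: the developing image omits the lightcone}\label{sec.4}

\begin{proof}[Proof of Theorem~\ref{thm.main}(4)]
The set $\Omega$ is a connected union of cells disjoint from $L$, so it is a single Minkowski
patch $P_j$. Hence $\Gamma=\Gamma_0<\U$. This group acts on $P_j\cong\Min$ by affine isometries,
so $M$ is a complete $(\OO(n-1,1)\ltimes\BR^n,\Min)$-manifold. By Lemma~\ref{lem.hull}(c), $N$
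is simply transitive on $P_j$, and $M\cong\Gamma\backslash N$. As a subgroup of $\U$, the group
$N$ is nilpotent of degree at most $3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{primer}
T.~Barbot, V.~Charette, T.~Drumm, W.~Goldman, and K.~Melnick,
\emph{A primer on the $(2+1)$ Einstein universe},
Recent developments in pseudo-Riemannian geometry, Eur. Math. Soc., 2008, 179--229.

\bibitem{benoist}
Y.~Benoist, \emph{Nilvari\'et\'es projectives},
Comment. Math. Helv. \textbf{69} (1994), 447--473.

\bibitem{carriere}
Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines},
Invent. Math. \textbf{95} (1989), 615--628.

\bibitem{fg}
D.~Fried and W.~Goldman, \emph{Three-dimensional affine crystallographic groups},
Adv. Math. \textbf{47} (1983), 1--49.

\bibitem{fgh}
D.~Fried, W.~Goldman, and M.~Hirsch, \emph{Affine manifolds with nilpotent holonomy},
Comment. Math. Helv. \textbf{56} (1981), 487--523.

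\bibitem{goldman}
W.~Goldman, \emph{Conformally flat manifolds with nilpotent holonomy and the uniformization
problem for $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 573--583.

\bibitem{gm}
F.~Grunewald and G.~Margulis, \emph{Transitive and quasitransitive actions of affine groups
preserving a generalized Lorentz-structure}, J. Geom. Phys. \textbf{5} (1988), 493--531.

\bibitem{lee}
N.~Lee, \emph{Classification of closed conformally flat Lorentzian $3$-manifolds with unipotent
holonomy}, Ph.D. thesis, University of Maryland, 2023.

\bibitem{lm}
R.~Lee and K.~Melnick, \emph{Classification of closed conformally flat Lorentzian manifolds with
unipotent holonomy}, arXiv:2405.08410 (2024).

\bibitem{palais}
R.~Palais, \emph{A global formulation of the Lie theory of transformation groups},
Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{raghunathan}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

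\end{thebibliography}

\end{document}
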